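\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bx}{\boldsymbol{X}}
\newcommand{\by}{\boldsymbol{Y}}
\newcommand{\bz}{\boldsymbol{Z}}
\newcommand{\bd}{\boldsymbol{D}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Subgaussian vectors are piecewise almost martingales}
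\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bx$ be a centered random vector in $\rr^n$ which is subgaussian at every direction. We prove that its
coordinates can be split into classes, whose number does not depend on $n$, so that on each class $\bx$ is a small
perturbation of a martingale difference sequence, uniformly over all linear combinations. If the entries are
two-valued, or if $\bx$ has gaussian concentration, then the martingale differences can be replaced by independent
random variables. With $r$ classes the error in $L_q$ is $O(\sqrt{q}\,r^{-c/q})$, and this is optimal up to the
value of the absolute constant $c$. We also give a negative answer to a question of Dodos and Tyros.
\end{abstract}

\maketitle


\section{Introduction} \label{sec1}

\subsection{Subgaussian random vectors}

For $1\le \alpha\le 2$, the $\psi_\alpha$-norm of a real-valued random variable $Y$ is
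\[ \|Y\|_{\psi_\alpha}\coloneqq \inf\big\{s>0: \ave\big[e^{(|Y|/s)^\alpha}\big]\le 2\big\}. \]
A random vector $\bx=(X_1,\dots,X_n)$ is called \emph{$K$-subgaussian} if
\begin{equation} \label{e1.1}
\|\langle\bt,\bx\rangle\|_{\psi_2}\le K\|\bt\|_2 \quad \text{for every } \bt\in\rr^n.
\end{equation}
Given $H\subseteq [n]\coloneqq\{1,\dots,n\}$, we write $\bt_H$ for the vector which agrees with $\bt$ on $H$ and
vanishes elsewhere.

The usual way to verify \eqref{e1.1} is Azuma's inequality. We call $(D_i)_{i\in H}$ a \emph{martingale difference
family} if, for some linear order $\prec$ on $H$, we have $\ave[D_i\,|\,D_j: j\prec i]=0$ for every $i\in H$. The
family is \emph{conditionally $L$-subgaussian} if, for such an order,
\begin{equation} \label{e1.2}
\ave\big[e^{\lambda D_i}\,\big|\,D_j: j\prec i\big]\le e^{\lambda^2L^2}
\quad\text{for every } i\in H \text{ and } \lambda\in\rr.
\end{equation}
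A family with this property is an $O(L)$-subgaussian random vector.

\subsection{The problem}

Dodos and Tyros \cite{DT} studied how subgaussianity passes to subsets of the coordinates when nothing is assumed
about correlations. For vectors with bounded entries, they proved that the behavior at one direction $\bt$ is
governed by the behavior at $\bt_H$ for a random set $H$. As examples of vectors which are subgaussian at
\emph{every} direction they list independent variables, martingale differences, and Sidon sets of characters.

Property \eqref{e1.1} survives, with a larger constant, if we put together boundedly many such families with an
arbitrary joint distribution. We ask whether this accounts for all examples. That is, can the coordinates of every
subgaussian vector be split into boundedly many classes, on each of which the vector is essentially a martingale
difference family?

\subsection{Examples}

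Suppose that $\bx=(\xi_1,\xi_1,\xi_2,\xi_2,\dots)$, where the $\xi_j$ are independent symmetric signs. Two classes
suffice. However, for large $n$, a random partition into a fixed number of classes is very likely to leave some pair
of equal coordinates together. So the random subsets of \cite{DT} cannot handle all directions at once.

Next, suppose that $\bx$ is gaussian. Splitting $\bx$ into almost independent families amounts to paving its
covariance matrix. This is the Kadison--Singer problem, solved by Marcus, Spielman and Srivastava \cite{MSS}.

For a general vector, the covariance matrix says very little. The entries may be orthonormal and still satisfy a
large number of overlapping non-linear relations, and these relations may themselves be random.

\subsection{The main results}

The question has an affirmative answer, and the entries need not be bounded.

\begin{thm} \label{t1.1}
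There are absolute constants $C,c>0$ with the following property. Let $n,r$ be positive integers, and let $\bx$ be a
centered $K$-subgaussian random vector in $\rr^n$. Then there are a partition of\, $[n]$ into at most $r$ classes,
and a random vector $\bd=(D_1,\dots,D_n)$, such that the following hold for every class $H$.
\begin{enumerate}
\item[(1)] $(D_i)_{i\in H}$ is a conditionally $L$-subgaussian martingale difference family, where
$L=\min\{12K,\max_i\|X_i\|_{L_\infty}\}$.
\item[(2)] For every $\bt\in\rr^n$ and every $q\ge 2$,
\begin{equation} \label{e1.3}
\|\langle\bt_H,\bx-\bd\rangle\|_{L_q}\le CK\sqrt{q}\; r^{-c/q}\,\|\bt_H\|_2.
\end{equation}
\end{enumerate}
\end{thm}

The same partition works for all directions and all moments. Optimizing in $q$, we see that for $r\ge 2$ and
$1\le\alpha<2$,
\begin{equation} \label{e1.4}
\|\langle\bt_H,\bx-\bd\rangle\|_{\psi_\alpha}\le O_\alpha(K)\,(\ln r)^{\frac12-\frac1\alpha}\,\|\bt_H\|_2.
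\end{equation}
Thus the error tends to zero as $r\to\infty$, uniformly in $n$, in every $\psi_\alpha$-norm with $\alpha<2$.

To obtain independence we use a hypothesis which also controls functions of the entries. We say that $\bx$ is
\emph{additively $K$-concentrated} if the vector $\big(f_i(X_i)-\ave[f_i(X_i)]\big)_{i=1}^n$ is $K$-subgaussian
for all $1$-Lipschitz functions $f_1,\dots,f_n\colon\rr\to\rr$. When each entry takes two values, this just says
that $\bx-\ave[\bx]$ is $K$-subgaussian. It also follows from gaussian concentration for Lipschitz functions on
euclidean space, and hence from a logarithmic Sobolev inequality.

\begin{thm} \label{t1.2}
There are absolute constants $C,c>0$ with the following property. Let $n,r$ be positive integers, and let $\bx$ be a
centered, additively $K$-concentrated random vector in $\rr^n$. Then there are a partition of\, $[n]$ into at most
$r$ classes, and a random vector $\bz=(Z_1,\dots,Z_n)$ on an extension of the probability space, such that the
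following hold for every class $H$.
\begin{enumerate}
\item[(1)] The variables $(Z_i)_{i\in H}$ are independent, and each $Z_i$ has the law of $X_i$.
\item[(2)] For every $\bt\in\rr^n$ and every $q\ge 2$,
\[ \|\langle\bt_H,\bx-\bz\rangle\|_{L_q}\le CK\sqrt{q}\; r^{-c/q}\,\|\bt_H\|_2. \]
\end{enumerate}
\end{thm}

For instance, let $\varepsilon>0$ and $1\le\alpha<2$. Every $K$-subgaussian vector of symmetric signs splits into
$O_{K,\alpha,\varepsilon}(1)$ classes, on each of which all normalized linear combinations are within $\varepsilon$,
in the $\psi_\alpha$-norm, of the corresponding Rademacher sums.

\subsection{Sharpness of the estimates}

We have not determined the best value of $c$. Apart from this, the dependence on $q$ and $r$ in both theorems is
the correct one.

\begin{thm} \label{t1.3}
There are absolute constants $K_0,c_0>0$ with the following property. For every integer $r\ge 2$ and every $q\ge 2$,
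there are $n$ and a centered $K_0$-subgaussian random vector $\bx$ in $\{-1,1\}^n$ such that every partition of\,
$[n]$ into at most $r$ classes has a class $H$ satisfying
\[ \sup_{\|\bt\|_2=1}\Big\|\sum_{i\in H}\theta_i(X_i-D_i)\Big\|_{L_q}\ge c_0\sqrt{q}\; r^{-2/q} \]
for every martingale difference family $(D_i)_{i\in H}$, on any extension of the probability space.
\end{thm}

Taking $q=\max\{2,\ln r\}$, we see that the power of $\ln r$ in \eqref{e1.4} is optimal, and that the error cannot
be made small in the $\psi_2$-norm. On the other hand, the $\psi_2$-norm in the hypothesis cannot be replaced by any
$\psi_\alpha$-norm with $\alpha<2$; see Example \ref{ex7.1}.

\subsection{Related results/Outline of the argument}

For characters of a compact abelian group, subgaussianity is equivalent to the Sidon property, by theorems of Rudin
and Pisier. Our question is modeled on the problem of decomposing Sidon sets into quasi-independent sets; see
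\cite{Pi,Le}. For general systems, the closest results known to us select a subsystem. Bourgain and Lewko \cite{BL}
found a Sidon subsystem of proportional size in every uniformly bounded, subgaussian orthonormal system. Astashkin
\cite{As}, strengthening a theorem of Kashin, found in every uniformly bounded orthonormal system a subsystem of
logarithmic size which is equivalent in distribution to the Rademacher system. In another direction, Talagrand's
comparison theorem \cite{Ta} and its recent convex order form (see \cite{ST}) dominate a subgaussian vector by a
constant multiple of a gaussian one. Theorems \ref{t1.1} and \ref{t1.2} differ from these results in that they
approximate the vector itself, on all of its coordinates, and with arbitrarily small error.

The proof has three steps. First, we show that approximate knowledge of $k$ entries noticeably changes the
conditional mean, or the conditional tails, of only $O(k)$ entries. For means this is the familiar level-one
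inequality. For tails we test \eqref{e1.1} at directions supported on a sparse random set, in the spirit of
\cite{DT}.

Second, we convert this linear bound into a partition whose classes can be ordered so that each entry is almost
unpredictable from its predecessors. A greedy coloring handles most coordinates, but repeating it costs a factor
$\ln n$. We avoid this loss with the topological method of Aharoni and Haxell \cite{AH}.

These two steps make each entry of $\bx-\bd$ small in $L_2$. In the third step we apply the theorem of \cite{MSS}
to this error vector, and we interpolate.

\subsection{Structure of the paper}

Section \ref{sec2} collects the background material, including the third step above. The combinatorial step is
carried out in Section \ref{sec3}. Theorems \ref{t1.1}, \ref{t1.2} and \ref{t1.3} are proved in Sections
\ref{sec4}, \ref{sec5} and \ref{sec6} respectively. Section \ref{sec7} contains two examples, the second of which
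settles the question about unbounded entries raised in \cite[Subsection 5.3]{DT}.


\section{Background material} \label{sec2}

\subsection{ \ }

The constant implicit in $O(\cdot)$ is absolute, unless parameters appear as subscripts. By an \emph{atom} of a
finite $\sigma$-algebra we always mean an atom of positive probability. By the tower property, a subfamily of a
conditionally $L$-subgaussian martingale difference family is again such a family.

\subsection{Properties of subgaussian random variables}

The following facts are standard; see, \emph{e.g.}, \cite[Chapter 2]{V}.

\begin{prop} \label{p2.1}
Let $Y$ be a real-valued random variable.
\begin{enumerate}
\item[(a)] If\, $\|Y\|_{\psi_2}\le 1$, then $\ave[Y^2]\le 1$, $\ave[Y^4]\le 2$ and
$\|Y-\ave[Y]\|_{\psi_2}\le 2$. If in addition $\ave[Y]=0$, then $\ave[e^{\lambda Y}]\le e^{\lambda^2}$ for every
$\lambda\in\rr$.
\item[(b)] If\, $\ave[e^{\lambda Y}]\le e^{\lambda^2}$ for every $\lambda\in\rr$, then $\|Y\|_{\psi_2}=O(1)$.
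\item[(c)] For $1\le\alpha\le 2$, the quantities $\|Y\|_{\psi_\alpha}$ and
$\sup_{q\ge 2}q^{-1/\alpha}\|Y\|_{L_q}$ agree up to constants depending only on $\alpha$.
\item[(d)] If\, $|Y|\le b$, then $\ave[e^{\lambda(Y-\ave[Y])}]\le e^{\lambda^2b^2/2}$ for every $\lambda\in\rr$.
\end{enumerate}
\end{prop}

\subsection{The theorem of Marcus, Spielman and Srivastava}

The next statement is \cite[Corollary 1.5]{MSS}. It is formulated there for vectors with $\sum_i u_iu_i^*=I$; the
case $\sum_i u_iu_i^*\le I$ follows by adjoining short vectors.

\begin{thm} \label{t2.2}
Let $u_1,\dots,u_n$ be vectors in a Hilbert space, each of norm at most $\eta$, such that
$\|\sum_i\theta_iu_i\|\le\|\bt\|_2$ for every $\bt\in\rr^n$. Then, for every positive integer $s$, there is a
partition of\, $[n]$ into at most $s$ classes such that
$\|\sum_{i\in H}\theta_iu_i\|\le (s^{-1/2}+\eta)\|\bt_H\|_2$ for every class $H$ and every $\bt\in\rr^n$.
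\end{thm}

We will use it only through the following lemma.

\begin{lem} \label{l2.3}
Let $0<\eta\le 1$, and let $\by$ be an $M$-subgaussian random vector with $\|Y_i\|_{L_2}\le\eta M$ for every $i$.
Then its index set has a partition into at most $\lceil\eta^{-2}\rceil$ classes such that
\[ \|\langle\bt_H,\by\rangle\|_{L_q}\le O(M)\sqrt{q}\,\eta^{1/q}\,\|\bt_H\|_2 \]
for every class $H$, every $\bt$ and every $q\ge 2$.
\end{lem}

\begin{proof}
We may assume that $M=1$. Apply Theorem \ref{t2.2} to the vectors $Y_i\in L_2$ with $s=\lceil\eta^{-2}\rceil$. If
$H$ is a class and $\|\bt_H\|_2=1$, then $S\coloneqq\langle\bt_H,\by\rangle$ satisfies $\|S\|_{L_2}\le 2\eta$ and
$\|S\|_{\psi_2}\le 1$. By the Cauchy--Schwarz inequality,
$\|S\|_{L_q}^q\le\|S\|_{L_2}\|S\|_{L_{2q-2}}^{q-1}$. Since $\|S\|_{L_{2q-2}}=O(\sqrt q)$, the result follows.
\end{proof}

\subsection{Discretization} \label{subsec2.4}

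Let $\bx$ be $1$-subgaussian, and let $0<\delta\le 1/2$. Set $Q_i\coloneqq 0$ if $|X_i|>2/\delta$. Otherwise, let
$Q_i$ be obtained by rounding $X_i$ towards zero to a multiple of $\delta/2$. Since $\ave[X_i^4]\le 2$, we have
$\ave[(X_i-Q_i)^2]\le\delta^2/4+\delta^2/2$. Hence
\begin{equation} \label{e2.1}
|Q_i|\le|X_i| \quad\text{and}\quad \|X_i-Q_i\|_{L_2}\le\delta.
\end{equation}
For $A\subseteq[n]$, let $\cg_A$ be the $\sigma$-algebra generated by $(Q_i)_{i\in A}$, and let $N_A$ be the number
of its atoms. Each $Q_i$ takes at most $9/\delta^2\le e^{3/\delta}$ values, and so
\begin{equation} \label{e2.2}
\ln N_A\le 3|A|/\delta.
\end{equation}


\section{Partitions into free sets} \label{sec3}

\subsection{ \ }

Let $\cl$ be a map from subsets of $[n]$ to subsets of $[n]$ which is \emph{monotone}, that is,
$\cl(A)\subseteq\cl(B)$ whenever $A\subseteq B$. We think of $\cl(A)$ as the set of coordinates which can be
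predicted from $A$. A set $H\subseteq[n]$ is \emph{free} if it has a linear order $\prec$ such that
$i\notin\cl(\{j\in H:j\prec i\})$ for every $i\in H$.

\begin{prop} \label{p3.1}
Let $\Lambda\ge 1$, and let $\cl$ be a monotone map such that $|\cl(A)|\le\Lambda|A|$ for every $A\subseteq[n]$.
Then $[n]$ has a partition into at most $\lceil 2\Lambda+2\rceil$ free sets.
\end{prop}

The proof combines two known principles. The first is that a simplicial complex is highly connected when all of its
small subcomplexes lie in stars. This goes back to \cite{ACK}, and its general form is due to Barmak; see
\cite[Section 6]{Fa}. The second is the topological Hall theorem \cite{AH,Me}, which was applied to partition
problems in \cite{AB}. We include proofs of the cases which we need.

\subsection{A vanishing lemma}

Set $m\coloneqq\lceil 2\Lambda+2\rceil$. For $S\subseteq[n]\times[m]$ and $a\in[m]$, write
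$S_a\coloneqq\{i:(i,a)\in S\}$, and define
\[ \Phi(S)\coloneqq S\cup\{(i,a): a\in[m] \text{ and } i\in\cl(S_a)\}. \]
The map $\Phi$ is monotone, and $|\Phi(S)|\le(\Lambda+1)|S|$. Given $T\subseteq[n]\times[m]$, we say that a set
$\tau\subseteq[n]\times[m]$ is \emph{free over $T$} if it has an enumeration $w_1,\dots,w_l$ such that
\[ w_j\notin\Phi(T\cup\{w_1,\dots,w_{j-1}\}) \quad\text{for every } j\in[l]. \]
This property passes to subsets of $\tau$. Thus, for $U\subseteq[n]$, the subsets of $U\times[m]$ which are free
over $T$ form a simplicial complex, which we denote by $\ck(U,T)$. All chains and homology groups have coefficients
in $\mathbb{F}_2$, and the empty set is a simplex of dimension $-1$.

\begin{lem} \label{l3.2}
If $k\ge -1$ and $|T|+2k+2<2|U|$, then $\widetilde{H}_k\big(\ck(U,T)\big)=0$.
\end{lem}

\begin{proof}
The vertex set of $\ck(U,T)$ is $P\coloneqq(U\times[m])\setminus\Phi(T)$. It is nonempty, because
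$|\Phi(T)|<2(\Lambda+1)|U|\le m|U|$. This settles the case $k=-1$. We proceed by induction on $k$, for all $T$
simultaneously.

Let $k\ge 0$. Call a set $\sigma\subseteq P$ \emph{blocked} if $w\in\Phi\big(T\cup(\sigma\setminus\{w\})\big)$ for
every $w\in\sigma$. The empty set is blocked, no singleton is blocked, and unions of blocked sets are blocked. So
every $\rho\subseteq P$ has a largest blocked subset $\kappa(\rho)$, and the map $\kappa$ is monotone. We claim that
if $\sigma$ is blocked and $\tau\subseteq P\setminus\sigma$, then
\begin{equation} \label{e3.1}
\kappa(\sigma\cup\tau)=\sigma \quad\text{if and only if}\quad \tau \text{ is free over } T\cup\sigma.
\end{equation}
Suppose first that $\tau$ is free over $T\cup\sigma$, with enumeration $w_1,\dots,w_l$. If
$\kappa(\sigma\cup\tau)$ met $\tau$, then the last element $w_j$ of the intersection would belong to
$\Phi(T\cup\sigma\cup\{w_1,\dots,w_{j-1}\})$, which is impossible. Conversely, suppose that
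$\kappa(\sigma\cup\tau)=\sigma$ and $\tau\neq\emptyset$. Then $\sigma\cup\tau$ is not blocked. Since $\sigma$ is
blocked, there is $w\in\tau$ outside $\Phi\big(T\cup\sigma\cup(\tau\setminus\{w\})\big)$. We list $w$ last, and we
repeat the argument with $\tau\setminus\{w\}$. This proves \eqref{e3.1}.

For $s\ge 1$, consider the complex $\mathcal{L}_s\coloneqq\{\rho\subseteq P:|\kappa(\rho)|\le s\}$. No singleton is
blocked, so $\mathcal{L}_1=\ck(U,T)$ by \eqref{e3.1}. Also, $\mathcal{L}_{|P|}$ is the full simplex on $P$.

Let $s\ge 2$. By \eqref{e3.1}, the simplices of $\mathcal{L}_s\setminus\mathcal{L}_{s-1}$ are exactly the sets
$\sigma\cup\tau$ where $\sigma$ is blocked, $|\sigma|=s$ and $\tau\in\ck(U,T\cup\sigma)$. Deleting an element of
$\sigma$ from such a set gives a member of $\mathcal{L}_{s-1}$. Therefore,
\[ H_{k+1}(\mathcal{L}_s,\mathcal{L}_{s-1})\cong
\bigoplus_{\sigma \text{ blocked},\ |\sigma|=s}\widetilde{H}_{k+1-s}\big(\ck(U,T\cup\sigma)\big). \]
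Every summand vanishes. This is trivial if $k+1-s<-1$. Otherwise it follows from the inductive hypothesis, since
$k+1-s<k$ and
\[ |T\cup\sigma|+2(k+1-s)+2=|T|+2k+4-s\le|T|+2k+2<2|U|. \]
By the exact sequence of the pair, the map $\widetilde{H}_k(\mathcal{L}_{s-1})\to\widetilde{H}_k(\mathcal{L}_s)$
is injective. Hence $\widetilde{H}_k(\mathcal{L}_1)$ embeds into $\widetilde{H}_k(\mathcal{L}_{|P|})=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p3.1}}

Let $z_\emptyset$ be the empty simplex. For every nonempty $U\subseteq[n]$ we select, by recursion on $|U|$, a chain
$z_U$ of dimension $|U|-1$ in $\ck(U,\emptyset)$ such that
\begin{equation} \label{e3.2}
\partial z_U=\sum_{i\in U}z_{U\setminus\{i\}}.
\end{equation}
The right-hand side is a chain of dimension $|U|-2$ in $\ck(U,\emptyset)$. It is a cycle, since each
$z_{U\setminus\{i,j\}}$ appears twice in its boundary. So $z_U$ exists by Lemma \ref{l3.2}.

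The projection $\pi\colon[n]\times[m]\to[n]$ induces a chain map into the full simplex on $[n]$. This map sends a
simplex $\tau$ to $\pi(\tau)$ if $\pi$ is injective on $\tau$, and to $0$ otherwise. We claim that it sends $z_U$ to
the simplex $U$. Indeed, by dimension, the image of $z_U$ is either $U$ or $0$. By \eqref{e3.2} and induction, the
boundary of this image is nonzero when $U\neq\emptyset$.

In particular, $z_{[n]}$ contains a simplex $\tau$ which $\pi$ maps bijectively onto $[n]$. The nonempty sets among
$\tau_1,\dots,\tau_m$ form a partition of $[n]$. Each of them is free, because $\tau$ is free over $\emptyset$. \qed


\section{Proof of Theorem \ref{t1.1}} \label{sec4}

\subsection{Two estimates for conditional distributions}

In this subsection, $\bx$ is a centered $1$-subgaussian random vector, and $\cg$ is a finite $\sigma$-algebra with
$N$ atoms. By Proposition \ref{p2.1},
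\begin{equation} \label{e4.1}
\ave\big[\exp\big(\langle\bt,\bx\rangle-\|\bt\|_2^2\big)\big]\le 1 \quad\text{for every } \bt\in\rr^n.
\end{equation}
If $Y$ is integrable and $\ave[e^Y]\le 1$, then Jensen's inequality gives
\begin{equation} \label{e4.2}
\ave[Y\,|\,E]\le\ln\big(1/\prob(E)\big) \quad\text{for every atom } E.
\end{equation}
We will average such bounds over the atoms, using the inequality
$\sum_E\prob(E)\ln(1/\prob(E))\le\ln N$. The first estimate is well known.

\begin{lem} \label{l4.1}
We have $\sum_{i=1}^n\big\|\ave[X_i\,|\,\cg]\big\|_{L_2}^2\le 4\ln N$.
\end{lem}

\begin{proof}
Given an atom $E$, take $\bt=\ave[\bx\,|\,E]/2$ in \eqref{e4.1}. By \eqref{e4.2}, we obtain that
$\|\ave[\bx\,|\,E]\|_2^2\le 4\ln(1/\prob(E))$. Now average over $E$.
\end{proof}

The second estimate is the one which allows unbounded entries.

\begin{lem} \label{l4.2}
Let $0<p\le 1/2$, and set $W_i\coloneqq\min\{e^{X_i^2/8},1/p\}$. Then
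\[ \sum_{i=1}^n\ave\big[(\ave[W_i\,|\,\cg]-8)_+\big]\le\frac{4\ln N}{p}. \]
\end{lem}

\begin{proof}
Fix $I\subseteq[n]$. We choose a random direction $\bt$, independent of $\bx$ and with independent coordinates, as
follows. If $i\notin I$, then $\theta_i=0$. If $i\in I$, then $\theta_i=0$ with probability $1-p$, and otherwise
$\theta_i$ is a centered gaussian of variance $1/2$. Such a gaussian $g$ satisfies
$\ave[e^{gx-g^2}]=2^{-1/2}e^{x^2/8}$ for every $x\in\rr$. Thus, averaging \eqref{e4.1} over $\bt$ yields
\[ \ave\Big[\prod_{i\in I}\big(1-p+p\,2^{-1/2}e^{X_i^2/8}\big)\Big]\le 1. \]
The $i$-th factor is at least $(1-p)(1+pW_i/2)$. Moreover, $1-p\ge e^{-2p}$, and $1+u\ge e^{u/2}$ for
$0\le u\le 1$. It follows that
\[ \ave\Big[\exp\Big(\frac{p}{4}\sum_{i\in I}(W_i-8)\Big)\Big]\le 1. \]
Given an atom $E$, take $I=\{i:\ave[W_i\,|\,E]>8\}$. By \eqref{e4.2},
\[ \sum_{i=1}^n(\ave[W_i\,|\,E]-8)_+\le\frac{4}{p}\ln\big(1/\prob(E)\big), \]
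and it remains to average over $E$.
\end{proof}

\subsection{Approximation of the entries}

\begin{prop} \label{p4.3}
Let $0<\delta\le 1/2$, and let $\bx$ be a centered $1$-subgaussian random vector in $\rr^n$. Set
$L\coloneqq\min\{12,\max_i\|X_i\|_{L_\infty}\}$. Then there are a partition of\, $[n]$ into $O(\delta^{-9})$
classes, and a random vector $\bd$, such that $\|X_i-D_i\|_{L_2}\le 4\delta$ for every $i$, and
$(D_i)_{i\in H}$ is a conditionally $L$-subgaussian martingale difference family for every class $H$.
\end{prop}

\begin{proof}
Let $Q_i$ and $\cg_A$ be as in Subsection \ref{subsec2.4}, and let $W_i$ be as in Lemma \ref{l4.2} with
$p\coloneqq\delta^4$.
\medskip

\noindent\textit{Step 1: the partition.} For $A\subseteq[n]$, let $\cl(A)$ be the set of all $i\in[n]$ such that
\[ \big\|\ave[X_i\,|\,\cg_A]\big\|_{L_2}>\delta \quad\text{or}\quad
\ave\big[(\ave[W_i\,|\,\cg_A]-8)_+\big]>\delta^4. \]
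By the conditional Jensen inequality, $\cl$ is monotone. By Lemmas \ref{l4.1} and \ref{l4.2} and by \eqref{e2.2},
\[ |\cl(A)|\le(4\delta^{-2}+4\delta^{-8})\ln N_A\le 24\,\delta^{-9}|A|. \]
Proposition \ref{p3.1} gives a partition into $O(\delta^{-9})$ free sets. On each class fix an order $\prec$ which
witnesses that it is free. Let $\cg_i$ be the $\sigma$-algebra generated by the variables $Q_j$, where $j$ precedes
$i$ in its class. Set $E_i\coloneqq\{\ave[W_i\,|\,\cg_i]\le 9\}$, and note that $E_i\in\cg_i$. By freeness and
Markov's inequality,
\begin{equation} \label{e4.3}
\big\|\ave[X_i\,|\,\cg_i]\big\|_{L_2}\le\delta \quad\text{and}\quad \prob(E_i)\ge 1-\delta^4.
\end{equation}

\noindent\textit{Step 2: the martingale differences.} Define
\[ R_i\coloneqq Q_i\,\mathbf{1}_{E_i}\,\mathbf{1}_{\{\exp(Q_i^2/8)\le 1/p\}}
\quad\text{and}\quad D_i\coloneqq R_i-\ave[R_i\,|\,\cg_i]. \]
Then $\ave[D_i\,|\,\cg_i]=0$, and $D_j$ is $\cg_i$-measurable whenever $j\prec i$. So $\bd$ is a martingale
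difference family on each class.

By \eqref{e2.1}, we have $e^{R_i^2/8}\le W_i$. Since $R_i$ vanishes outside $E_i$, it follows that
$\ave[e^{R_i^2/8}\,|\,\cg_i]\le 9$ almost surely. By Jensen's inequality,
$\ave[e^{R_i^2/32}\,|\,\cg_i]\le 9^{1/4}<2$. Thus, conditionally on any atom of $\cg_i$, the $\psi_2$-norm of $R_i$
is at most $6$, and that of $D_i$ is at most $12$. We also have $|R_i|\le\|X_i\|_{L_\infty}$. Parts (a) and (d) of
Proposition \ref{p2.1} now give $\ave[e^{\lambda D_i}\,|\,\cg_i]\le e^{\lambda^2L^2}$, which implies \eqref{e1.2}.
\medskip

\noindent\textit{Step 3: the error.} We have
$\prob(e^{Q_i^2/8}>1/p)\le\prob(e^{X_i^2}>p^{-8})\le 2p^8\le\delta^4$. Together with \eqref{e4.3}, this shows that
$\prob(R_i\neq Q_i)\le 2\delta^4$. By \eqref{e2.1} and H\"older's inequality,
\[ \|X_i-R_i\|_{L_2}\le\delta+\|X_i\|_{L_4}(2\delta^4)^{1/4}\le 3\delta. \]
Finally, write
\[ X_i-D_i=\big((X_i-R_i)-\ave[X_i-R_i\,|\,\cg_i]\big)+\ave[X_i\,|\,\cg_i]. \]
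The first term is an orthogonal projection of $X_i-R_i$, so its $L_2$-norm is at most $3\delta$. By \eqref{e4.3},
the $L_2$-norm of the second term is at most $\delta$.
\end{proof}

\subsection{Completion of the proof} \label{subsec4.3}

By homogeneity, we may assume that $K=1$. Let $0<\delta\le 1/2$, and apply Proposition \ref{p4.3}. There is an
absolute constant $M\ge 4$ such that the vector $(X_i-D_i)_{i\in H}$ is $M$-subgaussian for every class $H$. We
split each class further by Lemma \ref{l2.3}, with $\eta=\delta$. This produces at most $C_1\delta^{-11}$ classes,
where $C_1\ge 1$ is an absolute constant. Every new class $H$ satisfies part (1) of the theorem, and
\[ \|\langle\bt_H,\bx-\bd\rangle\|_{L_q}\le O(\sqrt{q})\,\delta^{1/q}\,\|\bt_H\|_2 \]
for every $\bt$ and every $q\ge 2$. If $r\ge 2^{11}C_1$, then we choose $\delta=(C_1/r)^{1/11}$, and we obtain
\eqref{e1.3} with $c=1/11$. For smaller $r$, it is enough to take a single class and $\bd=0$, and to adjust $C$.
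\qed


\section{Proof of Theorem \ref{t1.2}} \label{sec5}

\subsection{ \ }

Again we may assume that $K=1$. In particular, $\bx$ is $1$-subgaussian. Let $0<\delta\le 1/2$, and let $Q_i$ and
$\cg_A$ be as in Subsection \ref{subsec2.4}. Denote by $F_i$ the distribution function of $X_i$. For a finite
$\sigma$-algebra $\cg$, set
\[ w_i(\cg)\coloneqq\int_\rr\big\|\prob(X_i\le t\,|\,\cg)-F_i(t)\big\|_{L_1}\,dt. \]
This is the average transportation distance between the conditional law of $X_i$ and its law. It can only increase
when $\cg$ is refined.

\begin{lem} \label{l5.1}
If $\cg$ has $N$ atoms, then $|\{i:w_i(\cg)>3\delta\}|\le 16\,\delta^{-6}\ln N$.
\end{lem}

\begin{proof}
The range $|t|>1/\delta$ contributes at most $2\,\ave[(|X_i|-1/\delta)_+]\le\delta$ to $w_i(\cg)$. For the remaining
range, consider the $1$-Lipschitz functions
\[ f_t(x)\coloneqq\int_t^{t+\delta}\mathbf{1}_{\{x\le u\}}\,du. \]
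For every $x\in\rr$ we have $\int_\rr|\mathbf{1}_{\{x\le t\}}-f_t(x)/\delta|\,dt=\delta/2$. Consequently,
$w_i(\cg)\le 2\delta+a_i$, where
\[ a_i\coloneqq\frac1\delta\int_{-1/\delta}^{1/\delta}
\big\|\ave[f_t(X_i)\,|\,\cg]-\ave[f_t(X_i)]\big\|_{L_2}\,dt. \]
For each $t$, the vector $\big(f_t(X_i)-\ave[f_t(X_i)]\big)_{i=1}^n$ is centered and $1$-subgaussian. By the
Cauchy--Schwarz inequality and Lemma \ref{l4.1},
\[ \sum_{i=1}^na_i^2\le\delta^{-2}(2/\delta)^2\cdot 4\ln N=16\,\delta^{-4}\ln N. \]
Since $w_i(\cg)>3\delta$ implies $a_i>\delta$, the lemma follows.
\end{proof}

\subsection{The coupling}

The map $\cl(A)\coloneqq\{i:w_i(\cg_A)>3\delta\}$ is monotone. By Lemma \ref{l5.1} and \eqref{e2.2}, it satisfies
$|\cl(A)|\le 48\,\delta^{-7}|A|$. Proposition \ref{p3.1} gives a partition into $O(\delta^{-7})$ free sets. Define
$\prec$ and $\cg_i$ as in the proof of Proposition \ref{p4.3}. Then $w_i(\cg_i)\le 3\delta$ for every $i$.

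Let $U_1,\dots,U_n$ be independent uniform variables on $(0,1)$, independent of $\bx$. On an atom $E$ of $\cg_i$, set
\[ G_{i,E}(t)\coloneqq\prob(Q_i\le t\,|\,E) \quad\text{and}\quad
V_i\coloneqq(1-U_i)\,G_{i,E}(Q_i-)+U_i\,G_{i,E}(Q_i). \]
This is the usual randomized quantile transform. Conditionally on $E$, the variable $V_i$ is uniform on $(0,1)$, and
$Q_i=G_{i,E}^{-1}(V_i)$ almost surely; here and below, inverses are quantile functions. The variable $V_i$ remains
uniform if we also condition on $(U_j)_{j\prec i}$. On the other hand, $(V_j)_{j\prec i}$ is determined by $\cg_i$
and $(U_j)_{j\prec i}$. Hence the variables $V_i$ are independent within each class, and
$Z_i\coloneqq F_i^{-1}(V_i)$ satisfies part (1) of the theorem.

For every atom $E$ of $\cg_i$ we have
\[ \ave\big[|Q_i-Z_i|\,\big|\,E\big]=\int_0^1|G_{i,E}^{-1}(v)-F_i^{-1}(v)|\,dv
=\int_\rr|G_{i,E}(t)-F_i(t)|\,dt. \]
Averaging over $E$, we get $\|Q_i-Z_i\|_{L_1}\le\|Q_i-X_i\|_{L_1}+w_i(\cg_i)\le 4\delta$. Therefore
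$\|X_i-Z_i\|_{L_1}\le 5\delta$ and, by H\"older's inequality,
\[ \|X_i-Z_i\|_{L_2}\le\|X_i-Z_i\|_{L_1}^{1/3}\,\|X_i-Z_i\|_{L_4}^{2/3}\le 4\delta^{1/3}. \]

\subsection{Completion of the proof}

On each class, the variables $Z_i$ are independent and centered, and their $\psi_2$-norms are at most $1$. So the
restriction of $\bx-\bz$ to each class is $M$-subgaussian for an absolute constant $M\ge 4$. We apply Lemma
\ref{l2.3} with $\eta=\delta^{1/3}$. This produces $O(\delta^{-8})$ classes, and each new class $H$ satisfies
\[ \|\langle\bt_H,\bx-\bz\rangle\|_{L_q}\le O(\sqrt q)\,\delta^{1/(3q)}\,\|\bt_H\|_2 \]
for every $\bt$ and every $q\ge 2$. If $r$ exceeds a suitable absolute constant, then we choose $\delta$ of order
$r^{-1/8}$, as in Subsection \ref{subsec4.3}, and we obtain part (2) with $c=1/24$. For smaller $r$, take a single
class and any vector $\bz$ whose entries are independent and have the required laws. \qed


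\section{Proof of Theorem \ref{t1.3}} \label{sec6}

\subsection{The construction}

Set $\beta\coloneqq\binom{r+1}{2}^{-1}$, so that $\beta\ge r^{-2}$. Let $k$ be a positive integer, large in terms of
$r$ and $q$; in particular, we require that $e^{-k/32}\le\beta/16$. Set $m\coloneqq 2kr/\beta$. The coordinates of
$\bx$ are indexed by $[m]\times[r+1]$.

Let $(\xi_{t,u})$ be independent symmetric signs and, independently, let $\omega=\{a<b\}$ be a uniformly random
two-element subset of $[r+1]$. For every $t\in[m]$, define
\[ X_{t,b}\coloneqq\xi_{t,a}, \quad\text{and}\quad X_{t,u}\coloneqq\xi_{t,u} \ \text{ for } u\neq b. \]
Given $\omega$, each sign is used at most twice. Hence $\bx$ is centered, and
$\ave[e^{\langle\bt,\bx\rangle}]\le e^{\|\bt\|_2^2}$ for every $\bt$. By Proposition \ref{p2.1}, the vector $\bx$ is
$K_0$-subgaussian for an absolute constant $K_0$.

Fix a partition into at most $r$ classes. Each row $\{t\}\times[r+1]$ has two elements in the same class. So there
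are a class $H$, a pair $\{a_0,b_0\}$, and $2k$ values of $t$ such that $(t,a_0),(t,b_0)\in H$. Let $I\subseteq H$
be the set of these $4k$ coordinates, and let $E\coloneqq\{\omega=\{a_0,b_0\}\}$. Note that $\prob(E)=\beta$.

Let $(D_i)_{i\in H}$ be a martingale difference family with respect to an order $\prec$. List the $2k$ pairs as
$(i_1,j_1),\dots,(i_{2k},j_{2k})$, where $i_l\prec j_l$ for every $l$, and $j_1\prec\dots\prec j_{2k}$. On $E$, we
have $X_{i_l}=X_{j_l}$ for every $l$. Conditionally on the complement of $E$, the products $X_{i_l}X_{j_l}$ are
independent symmetric signs. Set
\[ Y_i\coloneqq X_i-D_i \quad\text{and}\quad S\coloneqq\frac1k\sum_{i\in I}|Y_i|. \]
We may assume that every $Y_i$ belongs to $L_q$, since otherwise there is nothing to prove.

\subsection{The early pairs predict the late ones}

\begin{lem} \label{l6.1}
We have $\|S\|_{L_q}>\beta^{1/q}/32$.
\end{lem}

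\begin{proof}
Suppose not. Then $\prob(S\ge 1/8)\le 4^{-q}\beta\le\beta/16$. Let $F$ be the event that $D_{i_l}D_{j_l}>0$ for at
least $3k/4$ of the indices $l\le k$.

If $|Y_i|<1$, then $D_iX_i>0$. Thus the statements ``$D_{i_l}D_{j_l}>0$'' and ``$X_{i_l}=X_{j_l}$'' have different
truth values for at most $kS$ indices $l$. It follows that $S>1/4$ on $E\setminus F$. It also follows that, on
$F\setminus E$, either $S\ge 1/8$, or $X_{i_l}=X_{j_l}$ for at least $5k/8$ of the indices $l\le k$. By Hoeffding's
inequality, the probability that the latter happens outside $E$ is at most $e^{-k/32}\le\beta/16$. Therefore,
\begin{equation} \label{e6.1}
\prob(F\cap E)\ge 15\beta/16, \qquad \prob(F\setminus E)\le\beta/8, \qquad \prob(F)\le 9\beta/8.
\end{equation}

Now let $l>k$. Let $s_l\in\{-1,1\}$ be the sign of $D_{i_l}$, with $s_l=1$ if $D_{i_l}=0$. The variable
$\mathbf{1}_Fs_l$ is a function of $(D_i)_{i\prec j_l}$, and so $\ave[\mathbf{1}_Fs_lD_{j_l}]=0$. Set
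$u_l\coloneqq|Y_{i_l}|+|Y_{j_l}|$. We always have $s_lD_{j_l}\ge-1-2u_l$, while on $E$ we have
\[ s_lD_{j_l}=|D_{i_l}|+s_l(Y_{i_l}-Y_{j_l})\ge 1-2u_l. \]
We integrate these bounds over $F$ and average over $l>k$. By \eqref{e6.1} and H\"older's inequality,
\[ \frac{13\beta}{16}\le\prob(F\cap E)-\prob(F\setminus E)\le 2\,\ave[\mathbf{1}_FS]
\le 2\|S\|_{L_q}\,\prob(F)^{1-1/q}\le\frac{9\beta}{128}, \]
which is a contradiction.
\end{proof}

\subsection{Completion of the proof}

Let $(\varepsilon_i)_{i\in I}$ be independent symmetric signs, independent of everything else. The function
$y\mapsto\ave\big[|\sum_{i\in I}\varepsilon_iy_i|^q\big]$ on $\rr^I$ is convex, and it is invariant under
permutations and sign changes of the coordinates. So it does not increase if every $y_i$ is replaced by
$\|y\|_1/(4k)$. Consequently,
\[ \Big\|\sum_{i\in I}\varepsilon_iY_i\Big\|_{L_q}\ge
\frac{\|S\|_{L_q}}{4}\,\Big\|\sum_{i\in I}\varepsilon_i\Big\|_{L_q}. \]
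By the central limit theorem, if $k$ is large in terms of $q$, then the last norm is at least an absolute constant
times $\sqrt{q}\sqrt{4k}$. By Lemma \ref{l6.1}, we have $\|S\|_{L_q}\ge r^{-2/q}/32$. Hence, for some choice of
signs, the unit vector $\bt$ with $\theta_i=\varepsilon_i/\sqrt{4k}$ for $i\in I$ satisfies the required
inequality. \qed


\section{Comments} \label{sec7}

\subsection{Weaker tail assumptions}

Theorem \ref{t1.1} has no analogue below the subgaussian range, even if we only ask to approximate each entry
in $L_2$.

\begin{examp} \label{ex7.1}
Let $1\le\alpha<2$, let $n$ be large, and let $t$ be the least even integer with $t\ge n^{\alpha/2}$. There is a
vector $\bx$ of $n$ symmetric signs which are $t$-wise independent, and which takes at most $(2n)^t$ values. The
standard construction evaluates a random polynomial of degree less than $t$ at $n$ points of $\mathbb{F}_{2^l}$,
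where $n\le 2^l<2n$, and then applies a nontrivial additive character.

Let $\|\bt\|_2=1$. For $2\le q\le t$ we have $\|\langle\bt,\bx\rangle\|_{L_q}=O(\sqrt q)$, by $t$-wise
independence. For $q>t$ we have $\|\langle\bt,\bx\rangle\|_{L_q}\le\sqrt n\le q^{1/\alpha}$. Thus
$\|\langle\bt,\bx\rangle\|_{\psi_\alpha}=O_\alpha(1)$.

Suppose that $(D_i)_{i\in H}$ is a conditionally $L$-subgaussian martingale difference family, and that
$\|X_i-D_i\|_{L_2}\le 1/2$ for every $i\in H$. Then $\|\ave[D_i\,|\,\bx]\|_{L_2}\ge 1/2$ for every $i\in H$. Lemma
\ref{l4.1}, applied to a multiple of $(D_i)_{i\in H}$, gives $|H|=O(L^2n^{\alpha/2}\ln n)$. So, for fixed $L$, the
number of classes must tend to infinity with $n$.
\end{examp}

\subsection{Unbounded entries and a single direction}

Fix $0<p<1$, and let $H\subseteq[n]$ contain each element independently with probability $p$. Suppose that $\bx$ has
entries in $[-1,1]$, and that $\|\langle\bt,\bx\rangle\|_{\psi_2}\le K\|\bt\|_2$ for one given $\bt$. Dodos and
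Tyros \cite[Theorem 4.1]{DT} proved that, for every $0<\eta<p$,
\[ \|\langle\bt_H,\bx\rangle\|_{\psi_2}\le O_{K,p,\eta}(1)\,\|\bt_H\|_2 \]
with probability at least $p-\eta$. They asked whether it is enough for the entries to be subgaussian. Since Theorem
\ref{t1.1} does not need boundedness, one might expect so. However, for a single direction the answer is negative.

\begin{examp} \label{ex7.2}
Let $n=2m$. Let $\xi_1,\dots,\xi_m$ be independent symmetric signs, and let $E$ be an event of probability $e^{-m}$
which is independent of them. Set
\[ \bx\coloneqq\sqrt m\,\mathbf{1}_E\,(\xi_1,-\xi_1,\dots,\xi_m,-\xi_m)
\quad\text{and}\quad \bs\coloneqq(1,\dots,1)\in\rr^n. \]
Then $\|X_i\|_{\psi_2}\le 1$ for every $i$, and $\langle\bs,\bx\rangle=0$.

Let $k$ be the number of pairs $\{2j-1,2j\}$ which meet $H$ in exactly one element. The variable
$\langle\bs_H,\bx\rangle$ equals $k\sqrt m$ with probability at least $e^{-m}2^{-k}\ge e^{-2m}$. By the definition
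of the $\psi_2$-norm, this forces $\|\langle\bs_H,\bx\rangle\|_{\psi_2}\ge k/\sqrt3$. The variable $k$ is binomial
with mean $p(1-p)n$, and $\|\bs_H\|_2\le\sqrt n$. Therefore, with probability tending to $1$ as $n\to\infty$,
\[ \|\langle\bs_H,\bx\rangle\|_{\psi_2}\ge\frac{p(1-p)}{4}\,\sqrt n\;\|\bs_H\|_2. \]
This is the largest possible order of growth, since the triangle inequality gives
$\|\langle\bs_H,\bx\rangle\|_{\psi_2}\le\sqrt n\,\|\bs_H\|_2$.
\end{examp}


\end{document}
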